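\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\Nt{{\tilde N}}\def\Kbar{{\overline K}}
\def\I{\mathbf{I}}\def\ubf{\mathbf{u}}\def\vbf{\mathbf{v}}\def\Cbf{\mathbf{C}}
\def\F{\mathcal{F}}\def\A{\mathcal{A}}
\def\wt{\operatorname{wt}}\def\wind{\operatorname{wind}}
\def\sgn{\operatorname{sgn}}\def\Id{\operatorname{Id}}
\def\Det{\operatorname{det}}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}

\title{Minimal recurrences for cylindrical networks with moving endpoints}
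\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin and Pylyavskyy found linear recurrences for tuples of paths in a cylindrical network whose ends are translated together. We let every endpoint move at its own speed and determine the shortest recurrence valid for all choices of endpoints, for every network and all edge weights in characteristic zero. For planar networks with positive weights we also prove minimality for individual sequences. One application is the optimal recurrence for stretched skew Schur polynomials.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lindstr\"om-Gessel-Viennot theorem~\cite{GV,Li} writes a signed count of vertex-disjoint paths as a determinant. When the graph is periodic and the endpoints drift apart, these determinants satisfy linear recurrences. Such recurrences have been studied for:
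\begin{itemize}
\item minors of banded Toeplitz matrices~\cite{Wi,Al1,AK},
\item stretched skew Schur polynomials~\cite{Al2,Jo},
\item paths through repeated copies of a planar network~\cite{HZ}.
\end{itemize}

The general theorem is due to Galashin and Pylyavskyy~\cite[Theorem~2.3]{GP}. They attach a polynomial $Q_N$ to the cycles of a cylindrical network, fix $r$ sources, and translate $r$ sinks by $\ell$ periods. The resulting sequence satisfies the recurrence $Q_N^{[h_r]}$, whose roots are the products of $r$ roots of $Q_N$ with repetition allowed. For planar networks it satisfies the shorter recurrence $Q_N^{[e_r]}$, where repetition is forbidden. They conjectured that planarity is unnecessary~\cite[Conjecture~4.10]{GP}, and that $Q_N^{[e_r]}$ is minimal for strongly connected planar networks with algebraically independent weights~\cite[Conjecture~6.5]{GP}.

We extend this theorem and make it exact. The $2r$ endpoints may move at arbitrary integer speeds, which we record as a skew shape $\mu/\nu$. Theorem~\ref{thm:universal} gives a recurrence for every network and every shape. For a single column it is $Q_N^{[e_r]}$, which proves the first conjecture above. Our main result, Theorem~\ref{thm:minimal}, finds the roots and multiplicities of the shortest recurrence valid for all endpoints. It assumes nothing about planarity, connectivity or genericity of the weights. An individual sequence can satisfy a shorter recurrence. Theorems~\ref{thm:attained} and~\ref{thm:planar} give conditions under which it does not; the latter includes a form of the second conjecture for boundary endpoints and \emph{all} positive weights.

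The closest earlier results with several speeds concern the sequences $s_{(\lambda+\ell\mu)/(\kappa+\ell\nu)}$. Alexandersson~\cite{Al2} found a recurrence with one root for each tableau of shape $\mu/\nu$ and conjectured a formula for the minimal one. Jochemko~\cite{Jo} disproved the conjecture by giving a recurrence with one root for each vertex of the Gelfand--Tsetlin polytope. Theorem~\ref{thm:Schur} gives the exact answer. For Toeplitz determinants with generic coefficients, minimality of the exterior power recurrence is in~\cite[Proposition~2.1]{AK}. Pylyavskyy~\cite{Py} recently proved the conjectures of~\cite{GP} on positivity of the coefficients and roots in the planar case.

Section~\ref{sect:main} states the results. Section~\ref{sect:single} constructs a transfer matrix, using the standard realization theory of matrix polynomials~\cite{GLR}. The proofs are in Section~\ref{sect:tuples}, where each Jordan block of this matrix is handled by counting Gelfand--Tsetlin patterns. Section~\ref{sect:applications} treats Schur polynomials, Dyck paths, and networks with arbitrary cycles, and Section~\ref{sect:problems} poses two problems.

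\section{Main results}\label{sect:main}

We use the setting of~\cite{GP}. A \emph{cylindrical network} $\Nt$ is a directed graph with finite degrees on a discrete subset of a closed horizontal strip, with edge weights in a field $K$ of characteristic zero. The graph and the weights are invariant under translation by a vector $g$ pointing to the right, and a nontrivial path from $v$ to $v+ng$ can exist only if $n>0$. Thus every cycle of the finite quotient $N$ has positive winding number. The network is \emph{planar} if it is drawn periodically in the strip without crossings. Put
\[
Q_N(t)=\sum_{\Cbf}(-1)^{|\Cbf|}\wt(\Cbf)\,t^{d-\wind(\Cbf)}=(t-\gamma_1)\cdots(t-\gamma_d),\qquad \gamma_i\in\Kbar .
\]
Here $\Cbf$ runs over sets of vertex-disjoint simple cycles of $N$, $\wt$ is the product of the edge weights, $\wind$ is the total winding number, and $d$ is its maximum.

Fix two partitions $\nu=(\nu_1,\dots,\nu_r)$ and $\mu=(\mu_1,\dots,\mu_r)$, with zero parts allowed. Their parts are the \emph{speeds}. Given \emph{sources} $\ubf=(u_1,\dots,u_r)$ and \emph{sinks} $\vbf=(v_1,\dots,v_r)$ in $\Nt$, put $\ubf_\ell=(u_i+\ell\nu_ig)_i$, $\vbf_\ell=(v_j+\ell\mu_jg)_j$, and
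\[
f(\ell)=f_{\ubf,\vbf}(\ell)=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,\Nt(\ubf_\ell,\sigma\vbf_\ell).
\]
Here $\Nt(\ubf,\vbf)$ is the total weight of the tuples of vertex-disjoint paths joining $u_i$ to $v_i$ for each $i$. Arbitrary integer speeds reduce to this case by reordering and adding a constant. The sequence of~\cite{GP} is the case $\mu=(1^r)$, $\nu=(0^r)$, which we write as $\mu/\nu=(1^r)$.

For $c\in\Z$ let
\[
\alpha_c=\#\{i:\nu_i=c\},\qquad \beta_c=\#\{j:\mu_j=c\},\qquad n_c=\sum_{c'<c}(\alpha_{c'}-\beta_{c'}).
\]
If $\nu\subseteq\mu$, then $n_c$ is the height of column $c$ of $\mu/\nu$.

\begin{definition}
An \emph{itinerary} of shape $\mu/\nu$ is a sequence $\I=(I_c)_{c\in\Z}$ of subsets of $[d]=\{1,\dots,d\}$ such that
\[
|I_c|=n_c\quad\text{and}\quad |I_{c+1}\setminus I_c|\le\alpha_c\qquad\text{for all }c.
\]
Given the first condition, the second is equivalent to $|I_c\setminus I_{c+1}|\le\beta_c$. The \emph{content} of $\I$ is the vector $w$ with $w_i=\#\{c:i\in I_c\}$, and $\gamma^\I=\gamma^w=\prod_i\gamma_i^{w_i}$. We write $W_d(\mu/\nu)$ for the set of all contents.
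\end{definition}

Define
\[
Q_N^{\mu/\nu}(t)=\prod_{w\in W_d(\mu/\nu)}(t-\gamma^w).
\]
The set $W_d(\mu/\nu)$ is stable under permutations, so the coefficients of $Q_N^{\mu/\nu}$ are integer polynomials in those of $Q_N$. The column $(1^r)$ gives $Q_N^{[e_r]}$, and the shape $(r,\dots,1)/(r-1,\dots,0)$ gives $Q_N^{[h_r]}$.

\begin{theorem}\label{thm:universal}
Let $\Nt$ be any cylindrical network. Choose $\ell_0\ge0$ so that $|n|\le\ell_0$ for every path from some $u_i$ to some $v_j+ng$ whose projection to $N$ repeats no vertex. Then $(f(\ell))_{\ell>\ell_0}$ satisfies, without exceptions, the linear recurrence with characteristic polynomial $Q_N^{\mu/\nu}$. The same holds for weights in any commutative ring.
\end{theorem}

The shortest recurrence depends on slightly more than $Q_N$. Choose a lift $\tilde a$ of each vertex $a$ of $N$. Let $B(t)$ be the matrix whose $(a,b)$ entry is $\sum_n\wt(\tilde a\to\tilde b+ng)\,t^n$, summed over the edges of this form. The cycle expansion of the determinant gives $\det(\Id-B(t))=\prod_i(1-\gamma_it)$. Let
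\[
(1-\rho_1t)^{m_1},\ \dots,\ (1-\rho_st)^{m_s}
\]
be the elementary divisors of $\Id-B(t)$ over $\Kbar[t^{\pm1}]$; the $\rho_k$ are nonzero but need not be distinct. Partition $\{i:\gamma_i\ne0\}$ into \emph{blocks} $J_1,\dots,J_s$ so that $|J_k|=m_k$ and $\gamma_i=\rho_k$ for $i\in J_k$. Put
\[
\partial(S)=\sum_{k=1}^s|J_k\cap S|\cdot|J_k\setminus S|,\qquad
\delta(\I)=\frac12\sum_{c}\bigl(\partial(I_{c+1}\setminus I_c)+\partial(I_c\setminus I_{c+1})\bigr).
\]
The number $\delta(\I)$ is an integer by~\eqref{eq:delta} below.

A polynomial \emph{annihilates} a sequence if the corresponding recurrence holds for all large $\ell$. The \emph{minimal polynomial} of a sequence, or of a family of sequences, is the monic annihilating polynomial of least degree.

\begin{theorem}\label{thm:minimal}
For every cylindrical network and all $\mu,\nu$, the minimal polynomial of the family of all sequences $f_{\ubf,\vbf}$ is
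\[
P_N^{\mu/\nu}(t)=\lcm_{\I:\ \gamma^\I\ne0}\ (t-\gamma^\I)^{1+\delta(\I)},
\]
where $\I$ runs over itineraries of shape $\mu/\nu$ and an empty lcm is $1$.
\end{theorem}

Write $\gamma^I=\prod_{i\in I}\gamma_i$ for $I\subseteq[d]$. In the setting of~\cite{GP} the answer is
\[
P_N^{(1^r)}(t)=\lcm_{|I|=r,\ \gamma^I\neq0}\ (t-\gamma^I)^{1+\partial(I)}.
\]
For instance, if $[d]$ is a single block and $r\le d$, the order is $r(d-r)+1$ in place of $\binom dr$.

The remaining results concern individual sequences.

\begin{theorem}\label{thm:attained}
Suppose that $d\ge1$, that the sequence $\Nt(o,o'+\ell g)$ has minimal polynomial $Q_N$ for some vertices $o,o'$, and that $\gamma_1,\dots,\gamma_d$ generate a torsion-free multiplicative group. Then for all $\mu,\nu$ there are translates $u_i$ of $o$ and $v_j$ of $o'$ such that $f_{\ubf,\vbf}$ has minimal polynomial $P_N^{\mu/\nu}$.
\end{theorem}

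A \emph{tie} is a pair $(i,j)$ with $\nu_i=\mu_j$. The \emph{type} of an itinerary is the array $(|I_c\cap J_k|)_{c,k}$. If there are no ties, then one of $I_c,I_{c+1}$ always contains the other, so the type determines $\delta(\I)$.

\begin{theorem}\label{thm:planar}
Let $\Nt$ be planar with positive real weights. Suppose that all sources lie on one boundary line of the strip, that all sinks lie on one boundary line, and that every cycle of $N$ lies on a walk in $N$ from a source to a sink. Suppose also that there are no ties and that $f$ is not eventually zero.
\begin{enumerate}
\item The numbers $\rho_k$ are positive and distinct, and for large $\ell$
\[
f(\ell)=\sum_\I\pi_\I(\ell)\,(\gamma^\I)^\ell,
\]
where the sum has one itinerary of each type and $\pi_\I$ is a nonzero polynomial of degree exactly $\delta(\I)$. In particular, if different types give different values of $\gamma^\I$, then $f$ has minimal polynomial $P_N^{\mu/\nu}$.
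\item If the two boundary lines coincide and $\mu/\nu=(1^r)$, then for large $\ell$ we have $\pm f(\ell)=\sum_{|I|=r}c_I(\gamma^I)^\ell$ with a fixed sign and all $c_I>0$. Hence the minimal polynomial of $f$ is the product of the distinct linear factors of $Q_N^{[e_r]}$.
\end{enumerate}
\end{theorem}

The assumption on cycles is harmless, since vertices on no walk from a source to a sink can be deleted. Examples~\ref{ex:cancel} and~\ref{ex:interior} show that minimality can fail if two types give the same root, or if the endpoints are in the interior. We do not address~\cite[Conjecture~6.5]{GP} for interior endpoints.

\section{Recurrences for single paths}\label{sect:single}

\subsection{Background on minimal polynomials}
Unless a threshold is stated, we identify sequences that agree for large $\ell$. A sequence with a nonzero annihilating polynomial can be written uniquely as $\sum_\rho\pi_\rho(\ell)\rho^\ell$, with distinct $\rho\in\Kbar^*$ and nonzero polynomials $\pi_\rho$. Its minimal polynomial is then $\prod_\rho(t-\rho)^{1+\deg\pi_\rho}$; see~\cite[Theorem~4.1.1]{EC1}. The minimal polynomial of a family is the lcm of those of its members. It does not change if we pass to the linear span, shift $\ell$, or extend the field.

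\subsection{The transfer matrix}
Let $R=K[t^{\pm1}]$ and $A(t)=(\Id-B(t))^{-1}=\sum_{k\ge0}B(t)^k$. The series converges in $K((t))$ because cycles have positive winding number. Represent a source $u=\tilde a+pg$ by the row vector $\xi$ with $t^p$ in position $a$ and zeros elsewhere. Represent a sink $v=\tilde b+qg$ by the column vector $\eta$ with $t^{-q}$ in position $b$ and zeros elsewhere. Then
\begin{equation}\label{eq:coeff}
\Nt(u,v+ng)=[t^n]\,\xi A(t)\eta .
\end{equation}
These vectors form $K$-bases of the spaces of row and column vectors over $R$.

\begin{lemma}\label{lem:transfer}
There is an invertible matrix $T$ over $K$, with Jordan blocks of sizes $m_k$ and eigenvalues $\rho_k$, and there are $K$-linear maps $X,Y$ from row and column vectors over $R$ onto row and column vectors of the size of $T$, such that $X(t\xi)=X(\xi)T^{-1}$, $Y(t\eta)=T^{-1}Y(\eta)$, and for all $\xi,\eta$
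\[
[t^n]\,\xi A(t)\eta=X(\xi)\,T^n\,Y(\eta)\qquad\text{for large }n.
\]
\end{lemma}

\begin{proof}
By the Smith normal form, $A=U\operatorname{diag}(1/G_a)\,U'$, where $U,U'$ are invertible over $R$ and the invariant factors $G_a\in K[t]$ satisfy $G_a(0)=1$. Replacing $\xi,\eta$ by $\xi U,U'\eta$ and taking direct sums, we reduce to a scalar $A=1/G$. Its coefficient sequence has minimal polynomial $D(t)=t^{\deg G}G(1/t)$. So there is a linear form $\phi$ on $R/(D)$ with $\phi(t^n)=[t^n]A$ for large $n$. The pairing $(z,z')\mapsto\phi(zz')$ is nondegenerate, because a polynomial in its kernel annihilates that sequence. Let $T$ be multiplication by $t$ on $R/(D)$, let $Y(\eta)=\eta(t^{-1})$, and let $X(\xi)$ be the form $z\mapsto\phi(\xi(t^{-1})z)$. The Jordan blocks of $T$ are given by the Chinese remainder theorem.
\end{proof}

We write $X_u$ and $Y_v$ for the images of the vectors representing $u$ and $v$. Thus $X_{u-g}=X_uT$ and $Y_{v+g}=TY_v$.

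\begin{lemma}\label{lem:threshold}
Suppose that $Q_N(0)\ne0$, and that $|n|\le\ell_0$ for every path from $u$ to $v+ng$ whose projection repeats no vertex. Then $\Nt(u,v+ng)$ equals $X_uT^nY_v$ for $n>\ell_0$ and vanishes for $n<-\ell_0$.
\end{lemma}

\begin{proof}
Removing a cycle from the projection of a path decreases $n$, which gives the vanishing. By Cramer's rule, $\det(\Id-B(t))\sum_n\Nt(u,v+ng)t^n$ is a signed sum over pairs consisting of a simple path in $N$ and a set of cycles disjoint from it and from each other. Its degree is thus at most $\ell_0+d$. So $(\Nt(u,v+ng))_{n>\ell_0}$ satisfies the recurrence $Q_N$ without exceptions. By the Cayley--Hamilton theorem, so does $X_uT^nY_v$. The two sequences agree for large $n$, and the recurrence can be run backwards since $Q_N(0)\neq0$.
\end{proof}

\section{Recurrences for tuples of paths}\label{sect:tuples}

Until Section~\ref{sect:planar} we assume, as we may, that $K$ is algebraically closed.

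\subsection{Background on determinants and Schur polynomials}\label{sect:JT}
The Lindstr\"om-Gessel-Viennot theorem~\cite{GV,Li} and translation invariance give
\begin{equation}\label{eq:LGV}
f(\ell)=\det\Bigl(\Nt\bigl(u_i,\,v_j+\ell(\mu_j-\nu_i)g\bigr)\Bigr)_{i,j=1}^r.
\end{equation}
We need two facts from~\cite[Chapter~7]{EC2}. First, the Jacobi--Trudi identity states that $s_{\lambda/\kappa}=\det(h_{\lambda_j-\kappa_i+i-j})$, where $s_{\lambda/\kappa}=0$ unless $\kappa\subseteq\lambda$. Second, $s_{\lambda/\kappa}(1^m)$ counts integer \emph{Gelfand--Tsetlin patterns}. These are arrays $(z_i^j)$, $1\le i\le r$, $0\le j\le m$, with $z^0=\kappa$, $z^m=\lambda$, and
\begin{equation}\label{eq:interlace}
z_i^j\ge z_i^{j-1}\ge z_{i+1}^j.
\end{equation}

Given $\gamma_1,\dots,\gamma_d$, the \emph{one-vertex network} has vertex set $\Z$, period $g=1$, and edges $p\to p+j$ of weight $(-1)^{j-1}e_j(\gamma)$ for $1\le j\le d$. Then $1-B(t)=\prod_i(1-\gamma_it)$, the blocks are the classes of equal nonzero $\gamma_i$, and $\Nt(p,q)=h_{q-p}(\gamma)$. Taking $u_i=\kappa_i-i$ and $v_j=\lambda_j-j$ for partitions $\lambda,\kappa$ with $r$ parts gives
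\begin{equation}\label{eq:stretched}
f(\ell)=s_{(\lambda+\ell\mu)/(\kappa+\ell\nu)}(\gamma_1,\dots,\gamma_d).
\end{equation}
Conversely, every nonzero $f$ for this network has this form, up to a sign and a shift of $\ell$. Indeed, after reordering endpoints of equal speed, $\ubf_\ell$ and $\vbf_\ell$ are strictly decreasing for large $\ell$.

\subsection{Reduction to Jordan blocks}
For an invertible matrix $T$, let $\F(T;\mu/\nu)$ be the span of all sequences $\det M(\ell)$, where
\begin{equation}\label{eq:model}
M_{ij}(\ell)=\begin{cases}
X_iT^{\ell(\mu_j-\nu_i)}Y_j,&\text{if }\mu_j>\nu_i,\\
Z_{ij},&\text{if }\mu_j=\nu_i,\\
0,&\text{if }\mu_j<\nu_i,
\end{cases}
\end{equation}
with arbitrary row vectors $X_i$, column vectors $Y_j$ and constants $Z_{ij}$. For $r=0$ this is the space of constant sequences. The space depends only on the conjugacy class of $T$.

\begin{proposition}\label{prop:span}
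If $T$ is the matrix from Lemma~\ref{lem:transfer}, then the sequences $f_{\ubf,\vbf}$ span $\F(T;\mu/\nu)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:coeff}, \eqref{eq:LGV} and multilinearity, they have the same span as the sequences $\det([t^{\ell(\mu_j-\nu_i)}]\,\xi_iA\eta_j)$ for arbitrary vectors $\xi_i,\eta_j$ over $R$. For large $\ell$ these matrices have the form~\eqref{eq:model}.

Conversely, given $X_i,Y_j,Z_{ij}$, choose $\xi_i,\eta_j$ with $X(\xi_i)=X_i$ and $Y(\eta_j)=Y_j$. Adding $(\Id-B)\eta_j'$ to $\eta_j$, or $\xi_i'(\Id-B)$ to $\xi_i$, changes $\xi_iA\eta_j$ by a Laurent polynomial. For large $\ell$ this affects only the entries at ties. The image of $\Id-B$ is infinite-dimensional over $K$, so we can first make the $\eta_j$ linearly independent over $K$. Then the linear forms $\xi'\mapsto[t^0]\,\xi'\eta_j$ are independent. Hence we can choose the $\xi'_i$ so that the new value of $[t^0]\,\xi_iA\eta_j$ is $Z_{ij}$ at every tie.
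\end{proof}

A \emph{splitting} of $\mu/\nu$ is a distribution of the sources and sinks among $s$ groups, each having as many sources as sinks. Let $\nu^k$ and $\mu^k$ be the speeds in group $k$.

\begin{lemma}\label{lem:split}
For $s\ge1$, the space $\F(T_1\oplus\dots\oplus T_s;\mu/\nu)$ is spanned by the termwise products $f_1\cdots f_s$ with $f_k\in\F(T_k;\mu^k/\nu^k)$, taken over all splittings.
\end{lemma}

\begin{proof}
A matrix~\eqref{eq:model} for the direct sum is a sum $M_1+\dots+M_s$ of such matrices for the $T_k$. Its determinant is a signed sum, over splittings, of products of one minor from each $M_k$. Conversely, fix a splitting. Take the vectors $X_i,Y_j$ of group $k$ in the $k$-th summand, and put $Z_{ij}=0$ between different groups. After permuting rows and columns, $M$ is block diagonal with arbitrary blocks of the form~\eqref{eq:model}.
\end{proof}

The next proof finds the dimension of a Gelfand--Tsetlin polytope by treating it as a marked order polytope, as in~\cite{ABS}.

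\begin{lemma}\label{lem:block}
Let $T$ be a Jordan block of size $m$ with eigenvalue $\rho\ne0$, and consider itineraries in the single block $[m]$. If there are none, then $\F(T;\mu/\nu)=0$. Otherwise every element of $\F(T;\mu/\nu)$ is $\rho^{\ell(|\mu|-|\nu|)}$ times a polynomial in $\ell$ of degree at most $\max_\I\delta(\I)$. This degree is attained by $s_{\ell\mu/\ell\nu}(\rho,\dots,\rho)$, in $m$ variables.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:span} to the one-vertex network with $\gamma_1=\dots=\gamma_m=\rho$. It suffices to study the sequences~\eqref{eq:stretched}, and by homogeneity we may take $\rho=1$. The Jacobi--Trudi entries are then eventually polynomial in $\ell$. So we need only the order of growth of the number of patterns.

\emph{Step 1: the order of growth.} Put
\[
L_i^j=\max(\nu_i,\mu_{i+m-j}),\qquad U_i^j=\min(\mu_i,\nu_{i-j}),
\]
omitting terms whose index is outside $[r]$. Following~\eqref{eq:interlace} to the boundary rows $\kappa+\ell\nu$ and $\lambda+\ell\mu$ gives
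\[
\ell L_i^j-O(1)\le z_i^j\le\ell U_i^j+O(1).
\]
An itinerary exists if and only if $0\le n_c\le m$ for all $c$ (take $I_c=[n_c]$), that is, if and only if $\mu_{i+m}\le\nu_i\le\mu_i$ for all $i$. If this fails, then $L_i^0>U_i^0$ for some $i$, and there are no patterns for large $\ell$. If it holds, then $L\le U$ everywhere. The number of patterns is then $O(\ell^\Delta)$, where $\Delta$ is the number of \emph{free} positions, those with $L_i^j<U_i^j$.

In this case $L$ and $U$ are themselves patterns with boundary rows $\nu,\mu$. The arrays $\theta$ with entries in $(0,1)$ that satisfy~\eqref{eq:interlace} strictly form an open set. It is nonempty, since $\theta_i^j$ can be an increasing function of $j-2i$. For such $\theta$, the entrywise combination $(1-\theta)L+\theta U$ is a real pattern, because this expression is increasing in $L$ and $U$, and also in $\theta$ when $L\le U$. So the real patterns with boundary rows $\nu,\mu$ form a polytope of full dimension in the free coordinates, the other coordinates being fixed integers. Hence $s_{\ell\mu/\ell\nu}(1^m)$ has degree exactly $\Delta$.

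\emph{Step 2: counting free positions.} Put $\nu'_c=\#\{i:\nu_i\ge c\}$ and $\mu'_c=\#\{i:\mu_i\ge c\}$, so that $n_c=\mu'_c-\nu'_c$. The inequalities $L_i^j<c\le U_i^j$ say that $(i,i-j)$ lies in the lattice rectangle
\[
\Pi_c=(\nu'_c,\mu'_c]\times(\mu'_c-m,\nu'_c].
\]
Every point of $\Pi_c$ comes from a position of the array. For a given position the admissible $c$ form an interval. Therefore, with $x_+=\max(x,0)$,
\begin{equation}\label{eq:Delta}
\Delta=\sum_c\bigl(|\Pi_c|-|\Pi_c\cap\Pi_{c+1}|\bigr)=\sum_c\bigl(n_c(m-n_c)-(n_c-\beta_c)_+(m-n_c-\alpha_c)_+\bigr).
\end{equation}

\emph{Step 3: comparison with itineraries.} For an itinerary put $a_c=|I_{c+1}\setminus I_c|$ and $b_c=|I_c\setminus I_{c+1}|$. Then $\sum a_c=\sum b_c$. Summing $n_{c+1}^2-n_c^2$ gives $\sum(a_c-b_c)n_c=-\frac12\sum(a_c-b_c)^2$. Hence
\begin{equation}\label{eq:delta}
\begin{split}
\delta(\I)&=\frac12\sum_c\bigl(a_c(m-a_c)+b_c(m-b_c)\bigr)=\sum_c\bigl(a_cn_c+b_c(m-n_c)-a_cb_c\bigr)\\
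&=\sum_c\bigl(n_c(m-n_c)-|I_c\cap I_{c+1}|\,(m-|I_c\cup I_{c+1}|)\bigr).
\end{split}
\end{equation}
The subtracted product increases with $|I_c\cap I_{c+1}|$. Whatever $I_c$ is, the least allowed size of this intersection is $\max(0,\,n_c+n_{c+1}-m,\,n_c-\beta_c)$. For that size the product equals $(n_c-\beta_c)_+(m-n_c-\alpha_c)_+$. By~\eqref{eq:Delta}, $\max_\I\delta(\I)=\Delta$.
\end{proof}

\subsection{The minimal recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Proposition~\ref{prop:span}, we must find the minimal polynomial of $\F(T;\mu/\nu)$. If $s=0$, this space consists of the constants when $\mu=\nu$ and is zero otherwise. This agrees with the formula, since the sequence of empty sets is an itinerary exactly when $\mu=\nu$.

Let $s\ge1$. By Lemmas~\ref{lem:split} and~\ref{lem:block}, the minimal polynomial is the lcm of
\begin{equation}\label{eq:factors}
\Bigl(t-\prod_k\rho_k^{|\mu^k|-|\nu^k|}\Bigr)^{1+\sum_k\delta(\I^k)}
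\end{equation}
over all splittings and all itineraries $\I^k$ of shape $\mu^k/\nu^k$ in $J_k$. The termwise union $\I$ of the $\I^k$ is an itinerary of shape $\mu/\nu$. Since $|\mu^k|-|\nu^k|=\sum_c|I_c^k|$, the polynomial~\eqref{eq:factors} equals $(t-\gamma^\I)^{1+\delta(\I)}$.

Every itinerary $\I$ with $\gamma^\I\ne0$ arises in this way. Give group $k$ exactly $|(I_{c+1}\setminus I_c)\cap J_k|$ sources and $|(I_c\setminus I_{c+1})\cap J_k|$ sinks of speed $c$. The leftover sources and sinks of speed $c$ are equal in number. Pair them up and distribute the pairs among the groups arbitrarily. Then $(I_c\cap J_k)_c$ is an itinerary of shape $\mu^k/\nu^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The claim is a family of polynomial identities over $\Z$ in the edge weights, so we may take the weights to be indeterminates. Different sets of cycles then have different monomials as weights. Thus $Q_N(0)\ne0$, and $T$ has characteristic polynomial $Q_N$. By Lemma~\ref{lem:threshold}, $f(\ell)=\det M(\ell)$ for $\ell>\ell_0$, with $M$ as in~\eqref{eq:model}.

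Now let $T$ be any $d\times d$ matrix, with eigenvalues $\gamma_i$. We claim that $(\det M(\ell))_{\ell\ge0}$ satisfies the recurrence $\prod_{w\in W_d(\mu/\nu)}(t-\gamma^w)$ without exceptions. Each instance is a polynomial identity in the entries of $T,X_i,Y_j,Z_{ij}$, so we may assume that the $\gamma_i$ are distinct and nonzero. Then all blocks are singletons and $\delta=0$. The previous proof gives the recurrence for large $\ell$. But on all of $\ell\ge0$, the sequence $\det M(\ell)$ is a linear combination of geometric progressions with nonzero ratios. So the recurrence holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attained}]
If $\nu\not\subseteq\mu$, there are no itineraries and nothing to prove. Let $\nu\subseteq\mu$, and call row $i$ \emph{empty} if $\nu_i=\mu_i$. Since $n_c-\beta_c=\mu'_{c+1}-\nu'_c$, there is an empty row of speed $c$ if and only if $\beta_c>n_c$.

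Suppose first that there are no empty rows. Let $\F_0$ be the span of the determinants of~\eqref{eq:model} with all $Z_{ij}=0$. We claim that $\F_0$ still has minimal polynomial $P_N^{\mu/\nu}$. Take an itinerary $\I$. As $\beta_c\le n_c$, the leftover pairs in the proof of Theorem~\ref{thm:minimal} can be distributed so that group $k$ has at most $|I_c\cap J_k|$ sinks of speed $c$. Then no $\mu^k/\nu^k$ has an empty row. So all its ties $(i,j)$ have $i<j$, and the Jacobi--Trudi matrix of $s_{\ell\mu^k/\ell\nu^k}$ has the entry $h_{i-j}=0$ there. By the proof of Lemma~\ref{lem:split}, the product of the extremal sequences of Lemma~\ref{lem:block} lies in $\F_0$. It is $(\gamma^\I)^\ell$ times a polynomial of degree at least $\delta(\I)$, which proves the claim.

Since $X_oT^\ell Y_{o'}$ has minimal polynomial of degree $d$, both $X_o$ and $Y_{o'}$ are cyclic vectors for $T$. So $\F_0$ is spanned by the determinants $F_{p,q}$, $(p,q)\in\Z^{2r}$, with $X_i=X_oT^{-p_i}$ and $Y_j=T^{q_j}Y_{o'}$. Let $\rho$ be a root of $P_N^{\mu/\nu}$ of multiplicity $e+1$. The coefficient of $\ell^e\rho^\ell$ in $F_{p,q}$ is a function of $(p,q)$ that is not identically zero. It is a finite sum of polynomials times characters of $\Z^{2r}$ with values in the group $\mathcal G$ generated by the $\gamma_i$.

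Distinct characters are linearly independent over polynomials, even on a translated orthant. So such functions form the group algebra of the free abelian group $\mathcal G^{2r}$ over $K[p,q]$, which is a domain. The product of our coefficients over all $\rho$ is therefore nonzero at points where all $p_i$ and $-q_j$ are arbitrarily large. At such a point take $u_i=o+p_ig$ and $v_j=o'+q_jg$. The entries of~\eqref{eq:LGV} at ties vanish, so $f=F_{p,q}$, as required.

Finally, deleting an empty row of speed $c$ does not change the itineraries, because the condition $|I_c\setminus I_{c+1}|\le\beta_c$ is vacuous both before and after. Put $H(n)=\Nt(o,o'+ng)$. For the empty rows, choose shifts with $H(q_k-p_k)\ne0$ and with $H(q_j-p_i)=0$ for $i<j$. Then choose the other shifts as above, large enough. For each empty row $k$, the entries of~\eqref{eq:LGV} with $i\le k\le j$ and $i<j$ vanish for large $\ell$. The matrix is block triangular, so the empty rows contribute only a nonzero constant factor.
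\end{proof}

\subsection{Planar networks with positive weights}\label{sect:planar}
Let $\Nt$ be planar with positive real weights and $d\ge1$. Every simple cycle has winding number $1$, so $N$ has $d$ disjoint cycles. Their lifts are disjoint bi-infinite paths $C_1,\dots,C_d$, which we number from bottom to top.

We use planarity through the following fact. Take sources on a boundary line, listed from right to left. Take equally many sinks on a boundary line, listed from left to right and lying to the right of all the sources. Disjoint paths can join them only by the identity permutation if the lines coincide, and only by the reversal otherwise. Hence:
\begin{itemize}
\item[$(*)$] The determinant of path sums is nonzero exactly when disjoint paths exist. Its sign then depends only on its size and on the two lines, and is positive if they coincide.
\end{itemize}
The Hankel matrix argument in the next proof is a standard use of this fact; compare~\cite[Section~6]{Ma}.

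\begin{lemma}\label{lem:cyclic}
Let $o,o'$ be boundary vertices such that every $C_k$ can be reached from $o$, and $o'$ can be reached from every $C_k$. Then $H(n)=\Nt(o,o'+ng)$ has minimal polynomial $Q_N$. If $o$ and $o'$ lie on the same line, then the $\gamma_k$ are positive and distinct, and $H(n)=\sum_kc_k\gamma_k^n$ for large $n$, with all $c_k>0$.
\end{lemma}

\begin{proof}
By symmetry let $o$ be on the lower line. Put $k'=k$ if $o'$ is on the lower line, and $k'=d+1-k$ otherwise. Let $\Gamma_k$ be a path from $o$ that meets $C_k$ only at its last vertex. Let $\Gamma'_k$ be a path to $o'$ that meets $C_k$ only at its first vertex. By planarity, $\Gamma_k$ misses $C_j$ for $j>k$, and $\Gamma_k'$ misses $C_j$ for $j'>k'$.

For large $n$, form the path that follows $\Gamma_k-kng$, then $C_k$, then $\Gamma_k'+k'ng$. These $d$ paths are disjoint. Indeed, the $2d$ end pieces are far from each other. For $j<k$, the first piece of path $k$ lies to the left of path $j$. For $j'<k'$, its last piece lies to the right of path $j$. By $(*)$, $\det\bigl(H((j+k)n)\bigr)_{j,k=1}^d\neq0$ for all large $n$. So no nonzero polynomial of degree less than $d$ annihilates $H$, while $Q_N$ does.

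Let $\A=\R[t]/(Q_N)$, and let $\phi$ be the linear form on $\A$ with $\phi(t^n)=H(n)$ for large $n$. By minimality, $t$ is invertible in $\A$ and the forms $\langle x,y\rangle_n=\phi(t^nxy)$ are nondegenerate. Suppose that the lines coincide and $n$ is large. By $(*)$, the symmetric Gram matrix $(H(n+i+j))_{i,j=0}^{d-1}$ has nonnegative minors, so $\langle\,,\rangle_n$ is positive definite. Multiplication by $t$ is self-adjoint for this form. It is positive definite because $\langle\,,\rangle_{n+1}$ is. Its minimal polynomial $Q_N$ therefore has simple positive roots. Evaluating the form on the idempotents of $\A$ gives $c_k>0$.
\end{proof}

It follows that all $\gamma_i$ are positive for every planar network with positive weights, a result of~\cite{Py}. Indeed, $Q_N$ is the product of the polynomials of the strongly connected components of $N$. A component with a cycle can be redrawn by itself with a vertex of its lowest face on the boundary, and Lemma~\ref{lem:cyclic} applies with $o=o'$ equal to this vertex.

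For a monic polynomial $D$ of degree $e$, let $\Det_D(z_1,\dots,z_e)$ be the determinant of the residues of $z_1,\dots,z_e$ modulo $D$, in the basis $1,t,\dots,t^{e-1}$. For a root $\rho$ of $D$ put $D_\rho=D/(t-\rho)$. Subtracting multiples of $D_\rho$ from the other arguments shows that
\begin{equation}\label{eq:reduce}
\Det_D(z_1,\dots,z_{e-1},D_\rho)=\Det_{D_\rho}(z_1,\dots,z_{e-1}).
\end{equation}
The next lemma says that periodicity turns nonnegative maximal minors into strictly positive smaller ones. Its second step adapts Fekete's argument~\cite{Fe} to repeated roots.

\begin{lemma}\label{lem:Fekete}
Let $Q\in\R[t]$ be monic with roots $0<\gamma_1\le\dots\le\gamma_d$. Let $(y_\omega)_{\omega\in\Omega}$ be a family in $\R[t]/(Q)$ indexed by a totally ordered set. For finite $S\subseteq\Omega$, let $y_S$ be the corresponding list in increasing order. Suppose that:
\begin{itemize}
\item there are $\omega_n\in\Omega$, $n\in\Z$, with $y_{\omega_n}=t^n$, and each $\omega$ satisfies $\omega_{-n}<\omega<\omega_n$ for large $n$;
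\item $\Det_Q(y_S)\ge0$ whenever $|S|=d$.
\end{itemize}
Then $\Det_D(y_S)>0$ whenever $D$ is a monic divisor of $Q$, $|S|=\deg D$, and $y_S$ is linearly independent in $\R[t]/(Q)$.
\end{lemma}

\begin{proof}
Call $D$ \emph{good} if the conclusion holds for it. In that case $\Det_D(y_S)\ge0$ for all $S$ of size $\deg D$. By assumption $Q$ is good.

\emph{Step 1: if $D$ is good of degree $e$ and $\rho$ is its largest or smallest root, then $D_\rho$ is good.} Use Taylor coefficients at the roots as coordinates on $\R[t]/(D)$, and let $m$ be the multiplicity of $\rho$. The only nonzero coordinate of $D_\rho$ is the one of order $m-1$ at $\rho$. It is positive for the largest root and has sign $(-1)^{e-m}$ for the smallest. The same coordinate of $t^n$ is $\binom n{m-1}\rho^{n-m+1}$. It dominates all others as $n\to+\infty$ for the largest root, and as $n\to-\infty$ for the smallest. So, as $n\to+\infty$, suitable positive multiples of $t^n$, respectively of $(-1)^{e-1}t^{-n}$, tend to $D_\rho$. Since $\Det_D(y_S,t^n)\ge0$ and $\Det_D(t^{-n},y_S)\ge0$ for large $n$, we get
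\[
\Det_D(y_S,D_\rho)\ge0\qquad\text{whenever }|S|=e-1.
\]

Suppose that equality holds for an independent $y_S$, where $S=\{s_1<\dots<s_{e-1}\}$. Any $d$ consecutive powers of $t$ span $\R[t]/(Q)$. As $D$ is good, there are members $z,z'$ of the family, indexed to the right and to the left of $S$, with $\Det_D(y_S,z)>0$ and $\Det_D(z',y_S)>0$. In particular $y_S$ is independent modulo $D$, so $D_\rho\equiv\sum_jb_jy_{s_j}$ modulo $D$. Then
\begin{align*}
0&\le\Det_D(y_{S\setminus s_j},z,D_\rho)=(-1)^{e-j}\,b_j\Det_D(y_S,z),\\
0&\le\Det_D(z',y_{S\setminus s_j},D_\rho)=(-1)^{e-j-1}\,b_j\Det_D(z',y_S).
\end{align*}
Thus all $b_j$ vanish and $D$ divides $D_\rho$, which is absurd. By~\eqref{eq:reduce}, $D_\rho$ is good.

\emph{Step 2: $D^I=\prod_{i\in I}(t-\gamma_i)$ is good for every $I\subseteq[d]$.} Step 1 proves this for intervals. In general we use induction on $|I|$ and then on $\max I-\min I$. Choose $j\notin I$ between $\min I$ and $\max I$. Put $D=D^{I\cup j}$, $a=\gamma_{\min I}$, $b=\gamma_j$ and $c=\gamma_{\max I}$. By induction $D_a$ and $D_c$ are good, and we must show that $D_b$ is good. So we may assume $a<b<c$.

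Let $y_S=(y_{S'},y)$ be independent, with $|S|=|I|$, and put $[z,z']=\Det_D(y_{S'},z,z')$. The three-term Pl\"ucker relation reads
\[
[y,D_b]\,[D_a,D_c]=[y,D_a]\,[D_b,D_c]+[y,D_c]\,[D_a,D_b].
\]
For roots $\rho<\rho'$ of $D$ we have $D_\rho-D_{\rho'}=(\rho-\rho')E$, where $E=D/((t-\rho)(t-\rho'))$. Applying~\eqref{eq:reduce} twice gives $[D_\rho,D_{\rho'}]=(\rho-\rho')\Det_E(y_{S'})$, which is negative by induction on $|I|$. Also $[y,D_a]>0$ and $[y,D_c]>0$. Hence $\Det_{D_b}(y_S)=[y,D_b]>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Since there are no ties and $f$ is not eventually zero, $d\ge1$. Some source $o$ reaches the path $C_k$ farthest from its line, and hence reaches all of them. Choose a sink $o'$ in the same way. By Lemma~\ref{lem:cyclic}, $X_o$ and $Y_{o'}$ are cyclic for $T$. In particular the $\rho_k$ are distinct, and we saw that they are positive.

Write $X_u=X_o\,x_u(T)$ and $Y_v=y_v(T)\,Y_{o'}$ with $x_u,y_v\in\A=\R[t]/(Q_N)$. Then $x_{o-ng}=y_{o'+ng}=t^n$. With $\phi$ as in the proof of Lemma~\ref{lem:cyclic},
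\[
\Nt(u,v+ng)=\phi(x_uy_vt^n)\qquad\text{for large }n.
\]
If $S$ is a set of $d$ vertices on the line of the sinks and $n$ is large, then
\[
\det\bigl(\Nt(o-ig,v+ng)\bigr)_{0\le i<d,\ v\in S}=\det\bigl(\phi(t^{i+j})\bigr)_{i,j=0}^{d-1}\,(\gamma_1\cdots\gamma_d)^n\,\Det_{Q_N}(y_S).
\]
By $(*)$, the nonzero values of $\Det_{Q_N}(y_S)$ all have the same sign. One of them is $\Det_{Q_N}(1,t,\dots,t^{d-1})=1$. So Lemma~\ref{lem:Fekete} applies to the $y_v$ on this line, ordered from left to right. In the same way it applies to the $x_u$ on the line of the sources, ordered from right to left.

Call the set of sources, or of sinks, of a given speed a \emph{class}. The determinant $f$ is multilinear in the $x_{u_i}$ and $y_{v_j}$, and alternating within each class. Since $f$ is not eventually zero, the elements of each class are linearly independent. By Lemma~\ref{lem:Fekete}, a class of size $e$ has nonzero $\Det_D$ for every monic divisor $D$ of $Q_N$ of degree $e$.

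(1) Let $\epsilon_{k,p}$, $0\le p<m_k$, be the element $(t-\rho_k)^p$ of the $k$-th factor of $\A=\prod_k\R[t]/((t-\rho_k)^{m_k})$. Expand $f$ in this basis. A term is given by choosing, for each class, a set of basis vectors of the same size. Its coefficient is a product of minors, one for each class. The term is a signed product of one determinant for each block $k$, and it vanishes unless each block receives as many sources as sinks.

Group the terms according to the numbers $a_{kc}$ and $b_{kc}$ of sources and sinks of speed $c$ that receive a vector of block $k$. These numbers determine the shapes $\mu^k/\nu^k$. By Lemma~\ref{lem:block}, a group contributes only if each $\mu^k/\nu^k$ has an itinerary in $J_k$. Such groups correspond bijectively to types, through $|I_c\cap J_k|=\sum_{c'<c}(a_{kc'}-b_{kc'})$.

Fix such a group and a block $k$. The sequence $\phi(\epsilon_{k,p}\epsilon_{k,q}t^n)$ is $\rho_k^n$ times a polynomial in $n$ of degree at most $m_k-1-p-q$. The indices $p$ or $q$ within a class are distinct. So the polynomial part of the $k$-th determinant has degree at most
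\[
\sum_c\left(a_{kc}(m_k-1)-\binom{a_{kc}}2-\binom{b_{kc}}2\right)=\frac12\sum_c\bigl(a_{kc}(m_k-a_{kc})+b_{kc}(m_k-b_{kc})\bigr).
\]
The degree is smaller unless each class uses an initial segment $\epsilon_{k,0},\epsilon_{k,1},\dots$. As the pairing given by $\phi$ is nondegenerate, these determinants span $\F(T_k;\mu^k/\nu^k)$, where $T_k$ is the $k$-th Jordan block. By Lemma~\ref{lem:block} the bound is attained in this space, so it is attained by the choice of initial segments.

Thus exactly one product of determinants in the group has degree $\delta(\I)$, and the others have smaller degree. In its coefficient, the minor of the sources of speed $c$ is a nonzero multiple of their $\Det_D$ for $D=\prod_k(t-\rho_k)^{a_{kc}}$, and similarly for the sinks. So the coefficient is nonzero.

(2) By Lemma~\ref{lem:cyclic}, the $\gamma_k$ are distinct and $\phi(z)=\sum_kc_kz(\gamma_k)$ with $c_k>0$. Order the sources from right to left and the sinks from left to right, which changes $f$ by at most a sign. The Cauchy--Binet formula gives $f(\ell)=\sum_{|I|=r}c_I(\gamma^I)^\ell$ with
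\[
c_I=\Det_{D^I}(x_{u_1},\dots,x_{u_r})\,\Det_{D^I}(y_{v_1},\dots,y_{v_r})\prod_{k\in I}c_k\prod_{j<k\text{ in }I}(\gamma_j-\gamma_k)^2 .
\]
This is positive by Lemma~\ref{lem:Fekete}.
\end{proof}

Note that the vertices $o,o'$ of this proof satisfy the hypotheses of Theorem~\ref{thm:attained}. So in these networks, for every $\mu/\nu$, some choice of boundary endpoints has minimal polynomial $P_N^{\mu/\nu}$.

\section{Applications}\label{sect:applications}

\subsection{Stretched skew Schur polynomials}

\begin{theorem}\label{thm:Schur}
Let $x_1,\dots,x_d$ be indeterminates, and let $\mu,\nu$ be partitions with at most $r$ parts. The polynomial
\[
\prod_{w\in W_d(\mu/\nu)}(t-x^w)
\]
annihilates $s_{(\lambda+\ell\mu)/(\kappa+\ell\nu)}(x_1,\dots,x_d)$ for all partitions $\lambda,\kappa$ with at most $r$ parts. It is the minimal polynomial of this sequence for some $\lambda,\kappa$.

If the $x_i$ are instead arbitrary elements of $K$, then the minimal polynomial of the family of these sequences is the lcm of $(t-x^\I)^{1+\delta(\I)}$ over itineraries with $x^\I\ne0$, where the blocks are the classes of equal nonzero $x_i$.
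\end{theorem}

\begin{proof}
Apply Theorems~\ref{thm:minimal} and~\ref{thm:attained} to the one-vertex network of Section~\ref{sect:JT}. For indeterminates we have $\delta=0$, the monomials $x^w$ are distinct, and $h_\ell(x)$ has minimal polynomial $\prod_i(t-x_i)$.
\end{proof}

For $\nu=0$ an itinerary is a chain $I_1\supseteq I_2\supseteq\cdots$, and the contents are the rearrangements of $\mu$, as the bialternant formula predicts. Already for $\mu=(2,1,0)$ and $d=3$, the recurrence of~\cite{Al2} has order $8$, that of~\cite{Jo} has order $7$, and the minimal one has order $6$.

\begin{example}\label{ex:cancel}
In Theorem~\ref{thm:Schur}, ``some $\lambda,\kappa$'' cannot be replaced by ``all''. Let $d=2$, $\mu/\nu=(6,3,1)/(4,2,0)$, $\lambda=(1)$ and $\kappa=0$. With $a=x_1^{\ell+1}$ and $b=x_2^{\ell+1}$,
\[
f(\ell)=h_{2\ell+1}h_\ell^2=\frac{a^4-2a^3b+2ab^3-b^4}{(x_1-x_2)^3}.
\]
The root $x_1^2x_2^2$ is missing, because the two itineraries of content $(2,2)$ cancel. This sequence also counts paths between the two boundary lines of the planar network in~\cite[Section~5.1]{GP}. So the condition on types in Theorem~\ref{thm:planar}(1) cannot be dropped.
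\end{example}

\subsection{Dyck paths and Carlitz $q$-Fibonacci polynomials}
Consider the network on the points $(i,j)$ with $0\le j<m$ and $i+j$ even, with edges $(i,j)\to(i+1,j\pm1)$ and $g=(2,0)$. Up steps have weight $1$, and down steps ending at height $j$ have weight $q^j$. This is the lozenge network of~\cite[Section~5.2]{GP}, where $Q_N$ is expressed through a Carlitz $q$-Fibonacci polynomial and $d=\lfloor m/2\rfloor$.

Take $\mu/\nu=(1^r)$ with $r\le d$, and put $u_i=(2-2i,0)$ and $v_i=(2i-2,0)$. Then $f(\ell)$ is the generating function of $r$ nested disjoint Dyck paths of height less than $m$. By Theorem~\ref{thm:planar}(2), for every real $q>0$ its minimal recurrence has exactly one root for each distinct value of $\gamma^I$, $|I|=r$.

This recurrence can be shorter than $Q_N^{[e_r]}$. For $q=1$ we have $\gamma_k=4\cos^2\frac{k\pi}{m+1}$. If moreover $m=16$, then $\gamma_1\gamma_2\gamma_4\gamma_8=\gamma_3\gamma_5\gamma_6\gamma_7=1$.

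\begin{example}\label{ex:interior}
Let $m=5$ and $q=1$, so that $Q_N(t)=(t-1)(t-3)$. For the interior vertex $u=(0,2)$ and $\ell\ge1$ we have $\Nt(u,u+\ell g)=2\cdot3^{\ell-1}$. So Theorem~\ref{thm:planar} fails for interior endpoints, even in a strongly connected network.
\end{example}

\subsection{Networks with arbitrary cycles}
Over $\C$, the assumption on winding numbers can be replaced by convergence. Allow any cycles in $N$. Suppose that for some $\tau>0$ the matrix $B(\tau)$, with every weight replaced by its absolute value, has spectral radius less than $1$. For example, this holds with $\tau=1$ for a random walk on a strip that is killed with positive probability at each step. Let $\Nt(u,v)$ be the sum over all walks, and define $f$ by~\eqref{eq:LGV}. By Fomin's theorem~\cite{Fo}, $f$ is the signed sum over tuples of walks in which each walk avoids the loop erasures of the earlier ones.

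Up to a unit of $R$, write $\det(\Id-B(t))=\prod_{i=1}^d(1-\gamma_it)$ with $\gamma_i\ne0$. Then $|\gamma_i|\tau\neq1$. Define the blocks as before, and let $I_-=\{i:|\gamma_i|\tau>1\}$. An itinerary is now a sequence with
\[
|I_c|=|I_-|+n_c,\qquad |I_{c+1}\setminus I_c|\le\alpha_c,\qquad I_c=I_-\text{ for large }|c|.
\]
Put $\gamma^\I=\prod_c(\gamma^{I_c}/\gamma^{I_-})$, and keep the definition of $\delta$.

\begin{theorem}
With these definitions, Theorem~\ref{thm:minimal} remains true.
\end{theorem}

\begin{proof}
Formula~\eqref{eq:coeff} holds with $A(t)$ expanded on the circle $|t|=\tau$. In the proof of Lemma~\ref{lem:transfer}, split each nonconstant $1/G$ into two reduced partial fractions, with poles outside and inside this circle. The first is expanded in $t$ and the second in $t^{-1}$. The same construction gives $T=T_+\oplus T_-$, where $T_-$ consists of the blocks in $I_-$, and maps $X=(X_+,X_-)$, $Y=(Y_+,Y_-)$ such that
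\[
[t^n]\,\xi A\eta=X_\pm(\xi)\,T_\pm^n\,Y_\pm(\eta)\qquad\text{for large }\pm n.
\]
The maps $X,Y$ are surjective by the Chinese remainder theorem.

The proof of Proposition~\ref{prop:span} now shows that the sequences $f$ span the same space as the determinants $\det(M_++M_-)$. Here $M_+$ has the form~\eqref{eq:model} for $T_+$. The transpose of $M_-$ has this form for the transpose of $T_-^{-1}$, with $\mu$ and $\nu$ interchanged. So Lemma~\ref{lem:split} holds with the factor $\F(T_k^{-1};\nu^k/\mu^k)$ for each block $J_k\subseteq I_-$.

For such a block, replace each set of an itinerary of shape $\nu^k/\mu^k$ by its complement in $J_k$. This gives a bijection onto itineraries of shape $\mu^k/\nu^k$ in the new sense. It preserves $\delta$, and it turns the weight computed from $\rho_k^{-1}$ into $\gamma^\I$. The rest of the proof of Theorem~\ref{thm:minimal} is unchanged.
\end{proof}

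\section{Open problems}\label{sect:problems}

Example~\ref{ex:cancel} shows that particular endpoints can lose roots when itineraries of different types have the same content.

\begin{problem}
Given $\mu/\nu$ and $d$, describe all pairs $\lambda,\kappa$ for which the polynomial of Theorem~\ref{thm:Schur} is minimal.
\end{problem}

Theorem~\ref{thm:universal}, Proposition~\ref{prop:span} and Lemma~\ref{lem:split} hold in every characteristic, but Lemma~\ref{lem:block} relies on orders of growth.

\begin{problem}
Find the multiplicities in Theorem~\ref{thm:minimal} over a field of positive characteristic.
\end{problem}

\end{document}
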